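\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Hessian estimate via the Taylor remainder]
{Hessian estimate for the sigma-2 equation via the Taylor remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Shankar--Yuan interior Hessian
estimate for the sigma-2 equation, with the same exponential dependence on
the gradient. The proof is one second derivative test, applied to the first
order Taylor remainder of the solution as a function of two points.
Semiconvexity is not needed.
\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of an explicit interior Hessian bound for
\begin{equation}\label{eq}
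\sigma_2(D^2u)=\sum_{i<j}\lambda_i\lambda_j
=\frac12\left[(\Delta u)^2-|D^2u|^2\right]=1,
\end{equation}
where $\lambda_1,\dots,\lambda_n$ denote the eigenvalues of $D^2u$ and
$n\ge2$.

\begin{thm}\label{main}
Every smooth solution $u$ of \eqref{eq} on $B_R(0)\subset\mathbb R^n$
satisfies
\[
|D^2u(0)|\le C(n)\exp\left[C(n)\|Du\|_{L^\infty(B_R(0))}^2/R^2\right].
\]
More precisely, $|D^2u(0)|\le16nL\,e^{144nL^2}$ with
$L=1+4\|Du\|_{L^\infty(B_R(0))}/R$.
\end{thm}

This contains the main theorem of Shankar and Yuan \cite{SY1}, which is the
first inequality under the additional hypothesis $D^2u\ge-KI$, with $C(n,K)$
in place of $C(n)$.

Interior Hessian bounds fail for $\sigma_k(D^2u)=1$ when $k\ge3$, by the
examples of Pogorelov \cite{P} and Urbas \cite{U}. For \eqref{eq} they are due
to Heinz \cite{H} when $n=2$, to Warren and Yuan \cite{WY} when $n=3$, and to
Shankar and Yuan \cite{SY2} when $n=4$. In general dimension, convex, almost
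convex, and semiconvex solutions were treated in \cite{GQ}, \cite{MSY}, and
\cite{SY1} respectively. The argument of \cite{SY1} combines a Jacobi
inequality, the Legendre--Lewy transform, the local maximum principle for
uniformly elliptic equations, and integration by parts. The doubling argument
of \cite{SY2} also covers semiconvex solutions, with an implicit bound.

Li and Wu \cite{LW} recently removed the convexity assumptions in every
dimension, with a bound $C(n,\|u\|_{L^\infty})$. They solve an auxiliary
Dirichlet problem, separate its solution from $u$ along a chain of balls, and
apply the Pogorelov estimate of Chou and Wang \cite{CW}. Hung, Liu, and
Trudinger then gave two more proofs, which allow variable right hand sides.
The first \cite{HLT1} applies a two-point maximum principle with a localizing
penalty to the linearized equation. The second \cite{HLT2} uses a three-point
maximum principle and does not differentiate the equation. These two works are
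the closest to ours. In particular, neither the removal of semiconvexity nor
the use of a two-point maximum principle for \eqref{eq} originates here. Our
account of both rests on the authors' summary in \cite{HLT2}, and we have not
compared their constants with ours.

What shortens the proof is the choice of test function,
\[
u(y)-u(x)-Du(x)\cdot(y-x)-\omega(|y-x|)-L|y|^2|y-x|,
\]
with the cutoff placed at $y$. At a positive maximum, the chord $y-x$ is
exactly an eigenvector of $D^2u(x)$, and third derivatives of $u$ occur only
at $x$. Hence a single, diagonal, linearized operator enters, and only the
diagonal entries of $D^2u(y)$ matter. The contradiction then comes from two
inequalities for vectors in $\mathbb R^n$. We prove these and construct
$\omega$ in Section~\ref{prelim}, and carry out the second derivative test in
Section~\ref{proof}. The proof quotes no theorem on elliptic equations, and it
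has no Jacobi inequality, integral estimate, auxiliary solution, or division
into cases.

Doubling the variables against a concave modulus, here $\omega'$, is the
method of Ishii and Lions \cite{IL}. A comparison of Taylor remainders with a
two-point barrier also occurs in \cite{DBG}. For fixed $y$, the remainder is
the radial derivative $(x-y)\cdot Du-u+u(y)$ used by Guan and Qiu \cite{GQ},
and later in \cite{SY2,LW}.

Our argument does not decide whether the square in the exponent can be lowered
to the first power.

\section{Preliminaries}\label{prelim}

By \eqref{eq}, $\Delta u$ never vanishes. Since $-u$ is also a solution, we
assume from now on that
\begin{equation}\label{trace}
\Delta u=\sqrt{2+|D^2u|^2}.
\end{equation}
Eigenvalues are not ordered in this note. Set
\[
\Gamma=\{\mu\in\mathbb R^n:\sigma_1(\mu)>0,\ \sigma_2(\mu)\ge1\}
=\left\{\mu:\sigma_1(\mu)\ge\sqrt{2+|\mu|^2}\right\}.
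\]
In any orthonormal coordinates,
\begin{equation}\label{diag}
(u_{11},\dots,u_{nn})\in\Gamma,
\end{equation}
because this vector has $\sigma_1=\Delta u>0$ and
$\sigma_2=1+\sum_{i<j}u_{ij}^2$. At a point where
$D^2u=\operatorname{diag}(\lambda)$, the $x_1$-derivative of \eqref{eq} reads
\begin{equation}\label{lin}
\sum_{i=1}^nf_i\,u_{1ii}=0,\qquad f_i=\sigma_1(\lambda)-\lambda_i>0,
\end{equation}
where the positivity follows from \eqref{trace}.

\subsection{Two algebraic inequalities}

The first is the standard fact that $\Gamma$ lies on one side of its tangent
planes.

\begin{prop}[Convexity]\label{convex}
Let $\lambda,\mu\in\Gamma$ with $\sigma_2(\lambda)=1$, and let
$f_i=\sigma_1(\lambda)-\lambda_i$. Then $\sum_if_i(\mu_i-\lambda_i)\ge0$.
\end{prop}

\begin{proof}
We have $\sum_if_i\lambda_i=2\sigma_2(\lambda)=2$, while the Cauchy--Schwarz
inequality gives
\[
\sum_if_i\mu_i=\sigma_1(\lambda)\sigma_1(\mu)-\lambda\cdot\mu
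\ge\sqrt{2+|\lambda|^2}\sqrt{2+|\mu|^2}-\lambda\cdot\mu\ge2.\qedhere
\]
\end{proof}

The second says that raising one entry pays for lowering all the others.

\begin{prop}[Exchange]\label{exchange}
Let $\nu\in\Gamma$, $p\ge1$, $\delta\ge0$, and $d=9np^2\delta$. If
$\nu_1+d\le2p$, then
\[
\mu=(\nu_1+d,\ \nu_2-\delta,\ \dots,\ \nu_n-\delta)\in\Gamma.
\]
\end{prop}

\begin{proof}
Since $d\ge(n-1)\delta$, we have $\sigma_1(\mu)\ge\sigma_1(\nu)>0$. Put
$a=\nu_2+\dots+\nu_n$. The function $\sqrt{2+s^2}-s$ is decreasing and
$\nu_1\le2p$, so we have the familiar ellipticity bound (cf.\ \cite{LT})
\[
a\ge\sqrt{2+\nu_1^2}-\nu_1\ge\sqrt{2+4p^2}-2p\ge\frac1{4p}.
\]
Thus $\mu_1\le2p\le8p^2a$. Expanding $\sigma_2$, we get
\begin{align*}
\sigma_2(\mu)-\sigma_2(\nu)
&=da-(n-1)\delta\mu_1-(n-2)\delta a+\binom{n-1}{2}\delta^2\\
&\ge\left[d-n\delta(8p^2+1)\right]a\ge0.\qedhere
\end{align*}
\end{proof}

\subsection{A logarithmic modulus}

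\begin{prop}\label{modulus}
Let $A,L\ge1$ and $r=1/(16AL)$. There is a smooth function $\omega\ge0$ on
$[0,r]$ such that
\begin{equation}\label{ends}
\omega(0)=\omega'(0)=0,\qquad\omega''(0)=16Le^{2AL},\qquad\omega(r)\ge Lr,
\end{equation}
and, for $0<t\le r$,
\begin{equation}\label{gap}
8L\le\omega''(t)\le\frac1{At},\qquad
\frac{\omega'(t)}t\ge\omega''(t)+\frac{At}2\,\omega''(t)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\varepsilon=re^{-2AL}$, and define $\omega$ by $\omega(0)=0$ and
\[
\omega'(t)=\frac1A\ln\left(1+\frac t\varepsilon\right),
\qquad\text{so that}\qquad
\omega''(t)=\frac1{A(t+\varepsilon)}.
\]
This gives the value of $\omega''(0)$ and, as $t\le t+\varepsilon\le2r$, the
two bounds on $\omega''(t)$. Since $\omega'$ is concave and vanishes at $0$,
we have $\omega(r)\ge r\omega'(r)/2\ge Lr$. Finally, with
$s=t/(t+\varepsilon)=At\,\omega''(t)$,
\[
A\omega'(t)=-\ln(1-s)\ge s+s^2/2.
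\]
Division by $At$ gives the last inequality in \eqref{gap}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We may suppose that $Du$ is bounded. Replacing $u$ by $4u(Rx/2)/R^2$ leaves
$D^2u(0)$ and $L$ unchanged and makes $R=2$, so that
$L=1+2\|Du\|_{L^\infty(B_2)}$. Take $r$ and $\omega$ from
Proposition~\ref{modulus} with $A=72nL$. Write $t=|y-x|$, and define
\[
Z(x,y)=u(y)-u(x)-Du(x)\cdot(y-x)-\omega(t)-L|y|^2t
\]
on the compact set $\{|y|\le1,\ t\le r\}\subset B_2\times B_2$. We claim that
$Z\le0$.

\smallskip
\textit{Step 1. A positive maximum is interior.}
We have $Z\le Lt-\omega(t)-L|y|^2t$. By \eqref{ends} and $\omega\ge0$, this is
nonpositive when $t=0$, $t=r$, or $|y|=1$. So if the claim fails, $Z$ attains
its maximum at a pair $(x,y)$ with $0<t<r$ and $|y|<1$. Fix this pair and put
\[
e=(y-x)/t,\qquad p=\omega''(t).
\]

\textit{Step 2. Derivative tests.}
The condition $D_xZ=0$ reads
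\[
t\,D^2u(x)\,e=\left[\omega'(t)+L|y|^2\right]e.
\]
We can therefore rotate coordinates about the origin so that $e=e_1$ and
$D^2u(x)=\operatorname{diag}(\lambda)$, with
\begin{equation}\label{first}
\lambda_1=\frac{\omega'(t)}t+\frac{L|y|^2}t.
\end{equation}
Let $\nu_i=u_{ii}(y)$. Then $\nu\in\Gamma$ by \eqref{diag}. The functions
\[
Z(x,y+se_1),\qquad Z(x+se_1,y),\qquad Z(x+se_i,y+se_i)\quad(i\ge2)
\]
have local maxima at $s=0$. Along these paths the chord is $(t+s)e_1$,
$(t-s)e_1$, and $te_1$, respectively. Differentiating twice in $s$, we get
\begin{align}
\nu_1-p-4Ly_1-2Lt&\le0,\label{movey}\\
\lambda_1-t\,u_{111}(x)-p&\le0,\label{movex}\\
\nu_i-\lambda_i-t\,u_{1ii}(x)-2Lt&\le0\qquad(i\ge2).\label{moveboth}
\end{align}

\textit{Step 3. Contradiction.}
Set
\[
\delta=2Lt,\qquad d=9np^2\delta=\tfrac14Atp^2,\qquad
\mu=(\nu_1+d,\ \nu_2-\delta,\ \dots,\ \nu_n-\delta).
\]
In this notation, \eqref{gap} and \eqref{first} give
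\begin{equation}\label{facts}
p\ge8L,\qquad d\le p/4,\qquad\lambda_1\ge p+2d+Ly_1^2/t.
\end{equation}
By \eqref{movey} and \eqref{facts}, $\nu_1+d\le p+6L+p/4\le2p$. Hence
$\mu\in\Gamma$ by Proposition~\ref{exchange}. The same inequalities yield
\[
\lambda_1-\mu_1\ge d+\frac{Ly_1^2}t-4Ly_1-2Lt
=d-3\delta+\frac Lt(y_1-2t)^2\ge0.
\]
Now \eqref{movex} and \eqref{moveboth} give
\[
t\,u_{111}(x)\ge\lambda_1-p>0\ge\mu_1-\lambda_1,\qquad
t\,u_{1ii}(x)\ge\mu_i-\lambda_i\quad(i\ge2).
\]
Multiply by $f_i>0$ and sum. By \eqref{lin} and Proposition~\ref{convex},
\[
0=t\sum_{i=1}^nf_i\,u_{1ii}(x)>\sum_{i=1}^nf_i(\mu_i-\lambda_i)\ge0.
\]
This contradiction proves the claim.

\smallskip
\textit{Step 4. The Hessian bound.}
For $|x|\le r$, the inequality $Z(x,0)\le0$ says
\[
u(0)-u(x)+x\cdot Du(x)\le\omega(|x|).
\]
Expanding both sides to second order at $x=0$, we obtain
$D^2u(0)\le\omega''(0)I$. By \eqref{trace} and \eqref{ends},
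\[
|D^2u(0)|\le\Delta u(0)\le n\,\omega''(0)=16nL\,e^{144nL^2}.
\]
The right side is at most $e^{160nL^2}$, and in the original scale
$L^2\le2+32\|Du\|_{L^\infty(B_R)}^2/R^2$. Both assertions of
Theorem~\ref{main} follow.\qed

\begin{rem}
The proof used only three continuous derivatives of $u$, so
Theorem~\ref{main} holds for $C^3$ solutions. The square in the exponent is
the product of two factors of $L$. The cutoff forces $A$ to be of size $nL$,
and $\omega'$ must climb to height $2L$ while gaining at most $1/A$ per unit
of $\ln t$.
\end{rem}

\end{document}
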